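# Query-optimal quantum mining of frequent items and pairs, with new bounds for larger itemsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding frequent itemsets is the costly step of association rules mining (ARM). We determine, up to logarithmic factors, how many quantum queries to the database are needed to mine frequent 1-itemsets and 2-itemsets. For $M$ items, average transaction length $a$ and additive error $\epsilon$, the answers are $\sqrt{aM}/\epsilon$ and

$$
\frac{\sqrt{aM}}{\epsilon}+\min\left\{\frac a{\epsilon^2},\ \frac{a^{5/4}}{\epsilon^{3/2}},\ \frac{a\sqrt M}{\epsilon}\right\},
$$

respectively. No rank or spectral assumption is made. For $k$-itemsets in an unrestricted database, with $m=\lceil k/2\rceil$, we estimate all supports using $O(M^{k/2+m/(m+1)}\sqrt{\log M}/\epsilon)$ queries. We show that at high precision this exponent cannot be lowered below $k/2+m/(m+2)$.

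---

*Introduction.—* Quantum computers speed up two basic operations on unstructured data, searching [1] and estimating an average [2]. Data mining needs both. It also needs a very large number of averages of the same data, and the efficiency of an algorithm depends on how well it shares queries among them.

Methods for estimating many averages together have grown out of Jordan's gradient algorithm [3]. They include multidimensional amplitude estimation [4], multivariate mean estimation [5], estimation of many observables [6] and tomography with state-preparation unitaries [7]. Multivariate mean estimation has also been applied to approximate matrix multiplication [8]. These methods count calls to a routine that produces a whole sample or a whole state. When only single entries of a database can be queried, their optimality in that count says little about the total cost.

ARM [9] was brought to this setting by Yu, Gao, Wang and Wen [10]. For $a=O(1)$ they mine frequent items in time $\tilde O(\sqrt M/\epsilon^2)$. Under a low-rank assumption, they mine frequent pairs in time $\tilde O(M_1'M_1/\epsilon^5)$. Here $M_1$ counts frequent items, $M_1'$ counts significant entries of the support matrix, and $\epsilon^2$ bounds the sum of the squared errors. Their later algorithm [11] finds $M_f$ frequent $k$-itemsets among $M_c$ candidates with $O(k\sqrt{M_cM_f}/\epsilon)$ queries. Recent work on exact mining [12] still takes that bound as its quantum baseline. For pairs, the general methods above give $\tilde O(a^{3/2}\sqrt M/\epsilon)$ queries [5] and $\tilde O(M\sqrt a/\epsilon)$ queries [7].

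In this letter we settle the query complexity of frequent items and pairs for all $M$, $a$ and $\epsilon$, up to logarithms. Our main tool prepares one product state encoding every support, at a lower cost than reading the sampled transactions. The same tool improves the bounds for every larger fixed itemset size, where a gap to our lower bounds remains. The theorems count queries; we do not claim that the operations between queries are efficient.

*Review of ARM.—* A database is a matrix $D\in\{0,1\}^{N\times M}$, accessed through

$$|i,j,b\rangle\mapsto|i,j,b\oplus D_{ij}\rangle .$$

Its rows $D_i$ are transactions and its columns are items. For a row $x$, let $|x|$ be its length, that is, its number of ones, and put $x_S=\prod_{j\in S}x_j$. The support of an itemset $S$ is $\operatorname{supp}(S)=N^{-1}\sum_i(D_i)_S$. Supports determine both the frequency and the confidence of association rules.

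Fix $k$, let $k\le a\le M$, and let $\epsilon$ be at most a small constant. For $k\le2$ we assume that the *average* transaction length is at most $a$, as in [10]. For $k\ge3$ we assume that *every* transaction has length at most $a$. We consider two tasks, each with success probability $2/3$.

- **Mining.** Given a threshold $\theta$, list $k$-itemsets, including all those with support above $\theta+\epsilon$ and none with support below $\theta-\epsilon$.
- **Estimation.** Estimate the support of every itemset of size at most $k$ to within $\epsilon$.

Let $Q_k$ and $E_k$ be their quantum query complexities, in the worst case over $N$ and $\theta$. Clearly $Q_k\le E_k$. Constants may depend on $k$, and a tilde hides powers of $\log(M/\epsilon)$. Our bounds are expressed through

$$
\Phi(g)=\frac{\sqrt{aM}}\epsilon+\min\left\{\frac a{\epsilon^2},\ \frac{\sqrt{ag}}{\epsilon^{3/2}},\ \frac{g\sqrt{M/a}}\epsilon\right\}.
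$$

*Support readout by state conversion.—* We use a theorem of Lee, Mittal, Reichardt, Špalek and Szegedy [13, Theorem 4.1]. Suppose that unit vectors $|\sigma_D\rangle$ satisfy, for all admissible $D$ and $D'$,

$$
1-\langle\sigma_D|\sigma_{D'}\rangle=\sum_{(i,j):\,D_{ij}\ne D'_{ij}}\langle V_{ij}(D),V'_{ij}(D')\rangle . \tag{1}
$$

Suppose also that $\sum_{ij}\|V_{ij}(D)\|^2$ and $\sum_{ij}\|V'_{ij}(D)\|^2$ are always at most $W\geq 1$. Then $|\sigma_D\rangle$ can be prepared to any fixed accuracy with $O(W)$ queries.

Let $u_S$, for $|S|=k$, be real random variables with $\mathbb E\,u_Su_{S'}=\delta_{SS'}$. Put $h(x)=\sum_Su_Sx_S$. We say that a function $P(x,y)$ of two rows, which may depend on $u$, has *size* $(A(x),B(y))$ if

$$
P(x,y)=\sum_{j:\,x_j\ne y_j}\langle v_j(x),w_j(y)\rangle
$$

for $u$-dependent vectors with $\mathbb E\sum_j\|v_j(x)\|^2\le A(x)$ and $\mathbb E\sum_j\|w_j(y)\|^2\le B(y)$.

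**Theorem 1.** Suppose that, for every such $u$, the function $h(x)-h(y)$ has size $(c(x),c(y))$. Suppose that $N^{-1}\sum_ic(D_i)\le C$ for every admissible database, where $C\geq 1$. Then the supports of all $k$-itemsets can be estimated to within $\epsilon$, with probability $0.9$, using $O(C\sqrt{\log 2M}/\epsilon)$ queries.

*Proof.* As in [3], we put a linear function of the unknown numbers into a phase.

1. For each $S$ take $n$ qubits, with basis labels $\zeta_{S,l}=\pm1$, each in the state
$$\big(e^{i\operatorname{supp}(S)/2}|{+1}\rangle+e^{-i\operatorname{supp}(S)/2}|{-1}\rangle\big)/\sqrt2 .$$
Their product $|\sigma_D\rangle$ is the uniform superposition over $\zeta$ with phases $e^{iF(D)}$, where
$$F(D)=\frac{\sqrt n}{2N}\sum_ih(D_i),\qquad u_S=\frac1{\sqrt n}\sum_l\zeta_{S,l}.$$
For uniform $\zeta$, these $u_S$ are orthonormal.

2. Write $F=F(D)$ and $F'=F(D')$. Then
$$1-\langle\sigma_D|\sigma_{D'}\rangle=\mathbb E_\zeta\int_0^1 i(F-F')\,e^{-it(F-F')}\,dt .$$
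Put $\gamma=\sqrt n/(2N)$. Equation (1) holds with the following square-integrable functions of $(\zeta,t)$:
$$V_{ij}(D)=\sqrt\gamma\,e^{itF}v_j(D_i),\qquad V'_{ij}(D')=i\sqrt\gamma\,e^{itF'}w_j(D'_i).$$
Their squared norms sum to at most $\sqrt n\,C/2$. Hence $O(\sqrt n\,C)$ queries prepare $|\sigma_D\rangle$ within trace distance $1/20$.

3. Measuring the Pauli observable $-Y$ on a qubit of $S$ gives a sign with mean $\sin(\operatorname{supp}(S))$. The sine has derivative at least $1/2$ on $[0,1]$. By Hoeffding's inequality and a union bound, $n=O(\epsilon^{-2}\log 2M)$ determines all supports to within $\epsilon$, except with probability $1/20$. ∎

Three rules will give the required size bounds.

- **(R1)** Sizes add under sums, by taking direct sums of the vectors.
- **(R2)** Multiplying by a deterministic kernel $\langle f(x),f'(y)\rangle$ multiplies $A$ by $\|f(x)\|^2$ and $B$ by $\|f'(y)\|^2$, by taking tensor products. In particular, a constant size $(A,B)$ can be rebalanced to $(\sqrt{AB},\sqrt{AB})$.
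- **(R3)** If $\mathbb E\|f_j(x)\|^2\le\tau(x)$ for all $j$, and the $e_j(y)$ are unit vectors, then
$$\sum_jx_j(1-y_j)\langle f_j(x),e_j(y)\rangle\quad\text{has size }(|x|\tau(x),\,M),$$
$$\sum_j(1-x_j)y_j\langle f_j(x),e_j(y)\rangle\quad\text{has size }(M\tau(x),\,|y|).$$

In (R3) the summands vanish when $x_j=y_j$. The rule applies to the factors $x_j-y_j$ and $[x_j\ne y_j]$, which are the difference and the sum of $x_j(1-y_j)$ and $(1-x_j)y_j$. Exchanging $x$ and $y$ gives the *mirror image* of each statement.

*Quantum algorithm.—* The three parts of this section prove the following.

**Theorem 2.** $E_1=\tilde O(\sqrt{aM}/\epsilon)$, and $E_k=\tilde O\big(\Phi(a^{k/2+1-1/k})\big)$ for $k\ge2$. If $a=M$ and $m=\lceil k/2\rceil$, then also

$$E_k=O\big(M^{k/2+m/(m+1)}\sqrt{\log 2M}/\epsilon\big).$$

The bounds increase with $k$, so it suffices to treat itemsets of size exactly $k$. Whenever needed, we reduce failure probabilities by repeating and taking medians.

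*1. Mining frequent 1-itemsets.* Here $h(x)-h(y)=\sum_ju_j(x_j-y_j)$. By (R3) this is a sum of terms of sizes $(|x|,M)$ and $(M,|y|)$. Rebalancing by the factor $\sqrt{M/a}$ gives

$$c(x)=|x|\sqrt{M/a}+\sqrt{aM}.$$

Theorem 1 applies with $C=2\sqrt{aM}$. Up to logarithms, this bound also follows by applying [4] to the state prepared in [10].

*2. Mining frequent 2-itemsets.* We first show that

$$c(x)=O\big(\sqrt M(1+|x|)\big),\qquad\text{so that}\qquad C=O(a\sqrt M). \tag{2}$$

The linear dependence on $|x|$ is what lets us assume only an average length.

Put $L=1+|x|$ and $L'=1+|y|$. We have

$$h(x)-h(y)=\sum_{l<j}u_{\{l,j\}}\big[x_l(x_j-y_j)+(x_l-y_l)y_j\big].$$

Since $\mathbb E\big(\sum_{l<j}u_{\{l,j\}}x_l\big)^2\le L$ for each $j$, rule (R3) splits this into terms of sizes $(L^2,M)$ and $(LM,L')$, and their mirror images.

Next, $L-L'=\sum_j(x_j-y_j)$ and $\mathbb E\,h(x)^2\le L^2$. So $(L-L')(h(x)-h(y))$ splits into terms of sizes $(L^3,M)$ and $(L^2M,L')$, and their mirror images.

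We combine the two splittings through the identity

$$
h(x)-h(y)=\frac{4LL'}{(L+L')^2}\big(h(x)-h(y)\big)+\frac{L-L'}{(L+L')^2}\,(L-L')\big(h(x)-h(y)\big).
$$

By (R2), a term of size $(A,B)$ equals $\sqrt{AB/(MLL')}$ times a term of size $(\sqrt M L,\sqrt ML')$. For the four sizes above, the total coefficients of these normalized terms are

$$
\frac{4L^{3/2}L'^{1/2}}{(L+L')^2},\qquad
\frac{4LL'}{(L+L')^2},\qquad
\frac1{\sqrt{L'}}-\frac{3L\sqrt{L'}+L'^{3/2}}{(L+L')^2},\qquad
\frac{L^{3/2}-\sqrt L\,L'}{(L+L')^2}.
$$

It remains to write each coefficient as an inner product of bounded vectors. For $1/2\le\alpha\le3/2$,

$$
\frac{L^\alpha L'^{2-\alpha}}{(L+L')^2}=\int_0^\infty (tL)^\alpha e^{-tL}\,(tL')^{2-\alpha}e^{-tL'}\,\frac{dt}t .
$$

The squared norm of $(tL)^\alpha e^{-tL}$ in $L^2(dt/t)$ is $\Gamma(2\alpha)/4^\alpha=O(1)$, and likewise for the other factor. Every summand of the four coefficients is such a kernel, or a constant, multiplied by nonpositive powers of $L,L'\ge1$. Rules (R1) and (R2) now give (2).

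Readout is cheap on common items, because there are few of them. Sampling is cheap on rare items, because their supports have small variance. The full algorithm chooses between the two at each scale. We describe it for any $k$, assuming that readout on $M'\ge a$ columns costs $\tilde O(g\sqrt{M'/a}/\epsilon)$ queries. By (2), we may take $g=a^{3/2}$ for pairs.

1. Compute estimates $\hat s_j$ of all item supports to within $\epsilon/8$. This costs $\tilde O(\sqrt{aM}/\epsilon)$ queries.

2. Let $l_*$ be the least integer with $2^{-l_*}\le\epsilon/2$. For $0\le l\le l_*$ put $J_l=\{j:\hat s_j\ge2^{-l}\}$, and let $J_{-1}=\emptyset$. An itemset has *level* $l$ if it lies in $J_l$ but not in $J_{l-1}$. An itemset not contained in $J_{l_*}$ has support below $\epsilon$ and receives the estimate $0$.

3. Estimate the itemsets of each level by the cheaper of two methods:
   - (a) apply readout to the columns $J_l$;
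   - (b) sample $n=\tilde O(2^{-l}/\epsilon^2)$ rows, find all their ones in the columns $J_l$ by quantum search, and output the empirical supports.

Assume step 1 succeeds. Since $2^{-l}>\epsilon/4$, every item of $J_l$ has support at least $2^{-l-1}$. Item supports sum to at most $a$, so $|J_l|\le2^{l+1}a$. Also, an itemset of level $l$ has support at most $3\cdot2^{-l}$. Bernstein's inequality therefore shows that the sample in (b) is large enough.

With probability $0.9$ the sampled rows contain at most $10na$ ones. Finding at most $t$ ones among $K$ entries costs $\tilde O(\sqrt{Kt})$ queries [1]. The two methods thus cost

$$
\text{(a)}\ \ \tilde O\Big(\frac g\epsilon\min\{2^{l/2},\sqrt{M/a}\}\Big),\qquad
\text{(b)}\ \ \tilde O\big(n\sqrt{a|J_l|}\big)=\tilde O\Big(\frac{a\,2^{-l/2}}{\epsilon^2}\Big).
$$

We stop any run that exceeds its budget. The smaller cost is at most the geometric mean of the two, which is $\tilde O(\sqrt{ag}/\epsilon^{3/2})$. It is also at most $\tilde O(a/\epsilon^2)$ and $\tilde O(g\sqrt{M/a}/\epsilon)$. There are $O(\log(1/\epsilon))$ levels, so the total is $\tilde O(\Phi(g))$.

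*3. Mining larger itemsets.* Now $k\ge3$ and $|x|,|y|\le a$. We adapt the idea of loading a random set of entries in advance, from the quantum walk for element distinctness and its learning-graph form [14].

Fix $0<p\le1$ and an integer $0\le s\le k/2-1$. Define unit vectors $\phi(0)=(1,0)$ and $\phi(1)=(1-p,\sqrt{2p-p^2})$. Then

$$\kappa=\prod_l\langle\phi(x_l),\phi(y_l)\rangle=(1-p)^{|\{l:\,x_l\ne y_l\}|}.$$

We bound the sizes of $(1-\kappa)(h(x)-h(y))$ and $\kappa(h(x)-h(y))$ separately.

For the first, telescoping gives

$$1-\kappa=p\sum_j[x_j\ne y_j]\prod_{l<j}\langle\phi(x_l),\phi(y_l)\rangle .$$

Since $\mathbb E\,h(x)^2\le a^k$, rule (R3) and its mirror image apply with $\tau=p^2a^k$.

For the second, order each $S$ increasingly. Split it into a first part of $k-2s-2$ items and two further parts of $s+1$ items each. Starting from $x_S$, multiply in $y_j$ for each $j$ of the first part. Then replace $x_j$ by $y_j$ for each $j$ of the second part. Starting from $y_S$, do the mirror image, using the third part in place of the second. The two chains end at the same monomial.

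Thus $x_S-y_S$ is a sum of $O(1)$ differences of consecutive monomials. In the first chain, each difference is $x_j(1-y_j)$ or $x_j-y_j$, multiplied by $x_Xy_Y$, where

$$X\cup Y=S\setminus\{j\},\qquad |Y|\le k-s-2,\qquad |Y\setminus X|\le s .$$

The factor $y_Y$ can be absorbed into the vector on the $x$ side. Put $\psi(b)=\big(0,(1-p)^{1-b}/\sqrt{2p-p^2}\big)$. Then $\|\psi(b)\|^2\le1/p$ and

$$\langle\psi(x_l),\phi(y_l)\rangle=y_l\langle\phi(x_l),\phi(y_l)\rangle .$$

So $\kappa y_Y=\langle\Psi_Y(x),\bigotimes_l\phi(y_l)\rangle$, where $\Psi_Y(x)$ has factors $\psi(x_l)$ for $l\in Y$ and $\phi(x_l)$ elsewhere.

Fix a step of the chain. Let $f_j(x)=\sum_Su_Sx_X\Psi_Y(x)$, summed over those $S$ for which this step acts on item $j$. Orthonormality of the $u_S$ gives

$$\mathbb E\|f_j(x)\|^2\le a^{|X|}M^{k-1-|X|}p^{-|Y|}\le a^{k-1}(M/a)^sp^{-(k-s-2)}.$$

Apply (R3) to every step of both chains and rebalance. Theorem 1 then holds with

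$$
C=O\Big(\sqrt{aM}\,\Big[\,p\,a^{k/2}+a^{(k-1)/2}(M/a)^{s/2}p^{-(k-s-2)/2}\Big]\Big).
$$

The choice $s=0$, $p=a^{-1/k}$ gives $C=O(g\sqrt{M/a})$ with $g=a^{k/2+1-1/k}$, and the algorithm of part 2 applies. When $a=M$, the choice $s=\lfloor k/2\rfloor-1$, $p=M^{-1/(m+1)}$ gives $C=O(M^{k/2+m/(m+1)})$. For $k=1,2$ this last bound was obtained in parts 1 and 2. This completes the proof of Theorem 2.

*Lower bounds.—* The next theorem matches Theorem 2 for $k=1,2$. It holds even when every transaction has length at most $a$.

**Theorem 3.** $Q_k=\Omega\big(\Phi(a^{(k+1)/2})\big)$.

*Proof.* We use known "probe" items to extract many linear combinations of hidden data, as in lower bounds for contingency tables and itemset sketches [15]. We combine this with an adversary argument [16].

1. **The database.** Let $b=\lfloor a/k\rfloor$ and let $q\le M/a$ be a positive integer. Let $r\le b$ be a power of two, and put $R=r^{k-1}$. The rows are divided equally among $R$ known types $t=(t_1,\dots,t_{k-1})$, where $t_l\in\mathbb F_2^{\log_2r}$.

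   For each $l$ and each nonzero $\omega_l\in\mathbb F_2^{\log_2r}$ there is a probe item, present exactly when $\omega_l\cdot t_l=0$. When $R=1$ we instead use $k-1$ items present in every row.

   There are also $b$ blocks of $q$ data items. Choose $n=Rbq$ independent uniform signs $B_{t,j}$, one for each type and data item. Put $\pi_0=1/(4q)$ and let $\delta\le1/2$. A *cell* is one block of one row. Independently, each cell of type $t$ contains the single item $j$ of its block with probability $\pi_0(1+\delta B_{t,j})$, and is otherwise empty.

   Every row has length at most $kb\le a$. At most $kbq\le M$ columns are used, and the rest are zero.

2. **Learning the signs is expensive.** We claim that a $T$-query algorithm with output $z\in\mathbb R^n$, $\|z\|^2\le n$, satisfies
$$\mathbb E\langle B,z\rangle=O\Big(\sqrt{nT\delta/\sqrt q}\Big). \tag{3}$$

   Hold the signs and cells in superposition, with amplitudes equal to the square roots of their probabilities. In phase form, a query applies $(-1)^{D_{ij}}$ under the control of the algorithm's registers.

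   For $\nu=(t,j)$, define an operator $\Gamma_\nu$ that flips $B_\nu$. It also rotates the plane spanned by $|\text{empty}\rangle$ and $|j\rangle$ in each affected cell, taking the old cell state to the new one. A cell is empty with probability at least $5/8$, so the angle is $O(\delta/\sqrt q)$. The operator $\Gamma_\nu$ is Hermitian and unitary. It fixes the initial state and anticommutes with $B_\nu$.

   A given $(-1)^{D_{ij}}$ commutes with all but at most one $\Gamma_\nu$. That commutator involves the rotation of only one cell, so its norm is $O(\delta/\sqrt q)$. The final state $\Psi$ therefore satisfies
$$\sum_\nu\|\Psi-\Gamma_\nu\Psi\|^2=2\sum_\nu\langle\Psi|1-\Gamma_\nu|\Psi\rangle=O(T\delta/\sqrt q).$$
   The output observable $z_\nu$ commutes with $\Gamma_\nu$, so
$$2\langle\Psi|B_\nu z_\nu|\Psi\rangle=\langle\Psi|B_\nu z_\nu|\Psi\rangle-\langle\Gamma_\nu\Psi|B_\nu z_\nu|\Gamma_\nu\Psi\rangle\le2\|z_\nu\Psi\|\,\|\Psi-\Gamma_\nu\Psi\|.$$
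   Summing over $\nu$ and using Cauchy–Schwarz gives (3).

3. **Mining learns the signs.** Let $\eta$ be a small constant, and first suppose $R\ge\eta^{-2}$. Choose probes $\omega=(\omega_1,\dots,\omega_{k-1})$ and a data item $j$. The probes are all present on a set $P_\omega$ of $2^{1-k}R$ types. Given $B$, the resulting $k$-itemset has expected support
$$\theta+\frac{\pi_0\delta}{R}\Sigma,\qquad\text{where}\quad \theta=2^{1-k}\pi_0,\quad\Sigma=\sum_{t\in P_\omega}B_{t,j}.$$
   Take $N$ so large that, except with probability $\eta$, all supports are within $\epsilon$ of their expectations. Set $\delta=12\epsilon q\sqrt R/\eta$. This is allowed if $q\sqrt R\le c_0/\epsilon$, where $c_0=\eta/24$.

   Run the mining algorithm at threshold $\theta$, amplified by majority vote to failure probability $\eta$. Let $y_{\omega,j}=1$ if the itemset is listed and $-1$ otherwise. When neither failure occurs and $|\Sigma|\ge\eta\sqrt R$, we have $y_{\omega,j}=\operatorname{sgn}\Sigma$. The binomial distribution gives $\Pr[|\Sigma|<\eta\sqrt R]=O(\eta)$. Hence $\Pr[y_{\omega,j}\ne\operatorname{sgn}\Sigma]=O(\eta)$.

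   Define $z_{t,j}=R^{-1/2}\sum_\omega y_{\omega,j}(-1)^{\omega\cdot t}$. By Parseval's identity, $\|z\|^2\le n$. The character $(-1)^{\omega\cdot t}$ equals $1$ on $P_\omega$, and the signs outside $P_\omega$ are independent of $\Sigma$. Khintchine's inequality and Cauchy–Schwarz give
$$\mathbb E\Big[y_{\omega,j}\sum_t(-1)^{\omega\cdot t}B_{t,j}\Big]\ge\mathbb E|\Sigma|-O(\sqrt{\eta R})=\Omega(\sqrt R)$$
   for small enough $\eta$. There are $(r-1)^{k-1}bq=\Omega(n)$ pairs $(\omega,j)$, so $\mathbb E\langle B,z\rangle=\Omega(n)$.

   For $R=1$ the same conclusion holds with $\theta=\pi_0$, $\Sigma=B_j$ and $z=y$. In both cases (3) yields
$$T=\Omega(n\sqrt q/\delta)=\Omega\big(a\sqrt{Rq}/\epsilon\big). \tag{4}$$

4. **The minimum in $\Phi$.** Choose the largest permitted $R\le c_0^2/\epsilon^2$. Then $R=\Theta(\min\{a^{k-1},\epsilon^{-2}\})$. Take $q=\lfloor\min\{M/a,\ c_0/(\epsilon\sqrt R)\}\rfloor$. Equation (4) becomes
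$$T=\Omega\Big(\min\Big\{\frac{\sqrt{aMR}}\epsilon,\ \frac{aR^{1/4}}{\epsilon^{3/2}}\Big\}\Big).$$
   If $R=\Theta(\epsilon^{-2})$, this is $\Omega(a/\epsilon^2)$. If $R=\Theta(a^{k-1})$, its two entries are the other two entries of the minimum in $\Phi(a^{(k+1)/2})$.

5. **The first term of $\Phi$.** If $M/a=O(1/\epsilon)$, equation (4) with $R=1$ gives $\Omega(\sqrt{aM}/\epsilon)$. Otherwise let $K=\lfloor1/(3\epsilon)\rfloor$ and $q=\lfloor M/a\rfloor$, where $q$ exceeds $K$ by a large constant factor.

   Take $K$ rows, $k-1$ items present in every row, and $b$ blocks of $q$ items. Put exactly one item in each cell. Finding all these items solves $Kb$ independent searches of size $q$, which needs $\Omega(Kb\sqrt q)$ queries by the adversary method [16].

   Mining at threshold $3\epsilon/2$ reveals the nonzero columns, of which there are at most $K$ per block. Exact amplitude amplification [2] then finds the item in each cell with $O(\sqrt K)$ queries. Thus $T+O(Kb\sqrt K)=\Omega(Kb\sqrt q)$, which gives $T=\Omega(\sqrt{aM}/\epsilon)$. ∎

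For $a=M$ and small $\epsilon$, Theorem 3 gives the exponent $k/2+1/2$. The next theorem improves this for estimation when $k\ge5$.

**Theorem 4.** Let $a=M$ be large and $m=\lceil k/2\rceil$. For all $\epsilon$ sufficiently small in terms of $M$,

$$E_k=\Omega\Big(\frac{M^{k/2+m/(m+2)}}{\epsilon\sqrt{\log M}}\Big).$$

*Proof.* We use a signed version of the Kikuchi matrix [17], with a cutoff on Fourier degree as in [18]. The last step is an analytic form of the polynomial argument for direct product theorems [19].

Consider functions of a uniformly random row, with orthonormal basis $|A\rangle=\chi_A(x)=(-1)^{\sum_{j\in A}x_j}$. Call $|A|$ the degree. Multiplication by $(-1)^{x_j}$ is the operator $X_j|A\rangle=|A\triangle\{j\}\rangle$. Put

$$d=\binom Mk,\qquad \ell=\lceil M^{m/(m+2)}\rceil,\qquad h_\xi=\sum_{|S|=k}\xi_S|S\rangle\quad(\xi\in\{\pm1\}^d).$$

1. **A generator that nearly commutes with queries.** We show that for at least half of all $\xi$ there is a real antisymmetric $H$ with
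$$\|H|\emptyset\rangle-h_\xi\|\le\frac{\sqrt d}{10},\qquad\max_j\|[H,X_j]\|\le\beta=O\Big(\frac{\sqrt{d\log M}}\ell\Big). \tag{5}$$

   Define antisymmetric operators $G_S|A\rangle=\operatorname{sgn}(k-2|A\cap S|)\,|A\triangle S\rangle$. Let $\Pi$ project onto degrees at most $3\ell$. Put $G_0=\sum_S\xi_SG_S$ and $G=\Pi G_0\Pi$, so that $G|\emptyset\rangle=h_\xi$.

   The commutator $[G_S,X_j]$ maps $|A\rangle$ to a multiple of $|A\triangle S\triangle\{j\}\rangle$, of modulus at most $2$. The multiple is zero unless $j\in S$ and $|A\cap(S\setminus\{j\})|\ge m-1$. Therefore $\sum_S[G_S,X_j]^T[G_S,X_j]$ is diagonal, with entries $O(\ell^{m-1}M^{k-m})$ on the range of $\Pi$.

   For $n\times n$ real matrices $Y_S$ that are all symmetric or all antisymmetric, the matrix Rademacher inequality [20] states
$$\Pr\Big[\Big\|\sum_S\xi_SY_S\Big\|\ge t\Big]\le2n\,e^{-t^2/2v},\qquad v=\Big\|\sum_SY_S^TY_S\Big\|.$$
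   Here $\log n=O(\ell\log M)$. So, with probability at least $3/4$, for all $j$,
$$\|G\|=O(\sqrt{d\ell\log M}),\qquad\|\Pi[G_0,X_j]\Pi\|=O\big(\sqrt{\ell^mM^{k-m}\log M}\big)=O\big(\sqrt{d\log M}/\ell\big).$$
   Pairing the four signs gives $\mathbb E\|G^2|\emptyset\rangle\|^2\le3d^2$. Thus $\|G^2|\emptyset\rangle\|\le4d$ except with probability $3/16$. Call $\xi$ *good* if all these bounds hold. More than half of all $\xi$ are good.

   Let $\Lambda|A\rangle=\max\{0,1-|A|/\ell\}|A\rangle$, and set
$$Y=\frac{G}{40\sqrt d},\qquad H=40\sqrt d\;\Lambda\sinh(Y)\Lambda .$$
   The spectrum of $Y$ is imaginary, so $\|\sinh Y\|\le1$. The inequality $|\sin t-t|\le t^2/2$ gives $\|H|\emptyset\rangle-h_\xi\|\le\sqrt d/20+k\sqrt d/\ell$. This is the first bound in (5).

   Since $\|[\Lambda,X_j]\|\le1/\ell$, the two factors $\Lambda$ contribute $O(\sqrt d/\ell)$ to $[H,X_j]$. For the middle factor use
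$$[e^{Y},X_j]\Lambda=\int_0^1e^{(1-t)Y}[Y,X_j]\,e^{tY}\Lambda\,dt,$$
   and the same formula for $-Y$. The part of $e^{\pm tY}\Lambda$ that reaches degree above $2\ell$ has norm at most $\sum_{r>\ell/k}\|Y\|^r/r!$. This is smaller than any power of $1/M$, because $\|Y\|=O(\sqrt{\ell\log M})$. On degrees at most $2\ell$, the operator $[G,X_j]$ agrees with $\Pi[G_0,X_j]\Pi$. The exponentials are orthogonal, so the second bound in (5) follows.

2. **A family of databases.** Let $\rho=5\cdot3^k\epsilon$ and $N=\lceil250/\rho^2\rceil$. For good $\xi$ and real $\lambda$, the function $f_\lambda=e^{\lambda\rho H}|\emptyset\rangle$ is a real unit vector. Draw $N$ rows independently with probabilities $2^{-M}f_\lambda(x)^2$. Below, error terms in $\rho$ refer to $\epsilon\to0$ with $M$ fixed.

   Expanding $\chi_S=\prod_{j\in S}(1-2x_j)$, an estimation algorithm obtains each empirical mean $\mu_S$ of $\chi_S$ to within $3^k\epsilon$. Let $y_S$ be the sign of that estimate. Let $p(\lambda)$ be the probability that $\langle y,\xi\rangle\ge d/2$, averaged over good $\xi$.

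   At $\lambda=1$ we have $\mathbb E\mu_S=2\rho\langle S|H|\emptyset\rangle+O(\rho^2)$. The vector of estimates divided by $2\rho$ differs from $\xi$ by three errors:
   - the bias, of norm at most $\sqrt d/10+O(\rho)$, by (5);
   - the sampling error, of norm at most $\sqrt d/10$ with probability $0.9$, by Markov's inequality;
   - the algorithm's error, of norm at most $\sqrt d/10$ when it succeeds.

   The total is below $\sqrt d/2$, so at most $d/4$ signs are wrong. Hence $p(1)\ge1/2$.

   At $\lambda=0$ the database is independent of $\xi$, so $p(0)\le2e^{-d/8}$ by Hoeffding's inequality. For $0\le\lambda\le1$, the second moment of the likelihood ratio is
$$(\mathbb Ef_\lambda^4)^N=\big(1+4\lambda^2\rho^2\|H|\emptyset\rangle\|^2+O(\rho^3)\big)^N\le e^{1250\lambda^2d+1}.$$
   Cauchy–Schwarz gives $p(\lambda)^2\le p(0)\,e^{1250\lambda^2d+1}$. For large $M$, it follows that $p(\lambda)\le e^{-d/32}$ on $[0,1/200]$.

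3. **Continuation to complex $\lambda$.** Fix $\xi$. Let $\mathcal A$ be multiplication by the probability of the event $\langle y,\xi\rangle\ge d/2$ given the database. For a $T$-query algorithm, $\mathcal A$ is a compression of a product of $2T$ phase queries and contractions that do not act on the database.

   With $U_\lambda=(e^{\lambda\rho H})^{\otimes N}$, the contribution of $\xi$ to $p(\lambda)$ is the expectation of $U_\lambda^{-1}\mathcal AU_\lambda$ in the state $|\emptyset\rangle^{\otimes N}$. This is an entire function of $\lambda$.

   Conjugation by $U_\lambda$ changes only the queries. It replaces $X_j$ in the queried row by $e^{-\lambda\rho H}X_je^{\lambda\rho H}$. For $|\lambda|\le2$ and small $\epsilon$, this operator has norm at most
$$1+|\lambda|\rho\beta\,e^{2|\lambda|\rho\|H\|}\le1+4\rho\beta .$$
   Thus $|p(\lambda)|\le e^{8T\rho\beta}$ on that disc.

   Apply the two-constants theorem [21] to the disc slit along $[0,1/200]$. It gives
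$$\log p(1)\le-w\,d/32+(1-w)\,8T\rho\beta,$$
   where the absolute constant $w>0$ is the harmonic measure of the slit at the point $1$. Since $p(1)\ge1/2$, we obtain $T=\Omega(d/(\rho\beta))$, which is the claimed bound. ∎

Table I compares our bounds with those that follow from earlier methods. The sampling and mean-estimation entries read each row by quantum search, at cost $\tilde O(\sqrt{aM})$. The tomography entry applies [7] to the state proportional to $D^TD$ from [10]; it already gives our bound for pairs at high precision when $a=M$. For $a=\sqrt M$ and $\epsilon=1/\sqrt M$, these three methods each use $M^{7/4}$ queries for pairs. The optimum is $M^{11/8}$.

**Table I.** Query bounds, with logarithmic factors omitted and $m=\lceil k/2\rceil$.

| Method | 2-itemsets | $k$-itemsets, $a=M$ |
|---|---|---|
| Parallel amplitude estimation [11] | $\sqrt{M_cM_f}/\epsilon$ | $M^k/\epsilon$ (worst case) |
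| Sampling with quantum search | $\sqrt{aM}/\epsilon^2$ | $M/\epsilon^2$ |
| Multivariate mean estimation [5] | $a^{3/2}\sqrt M/\epsilon$ | $M^{k/2+1}/\epsilon$ |
| Tomography [7] | $M\sqrt a/\epsilon$ | — |
| Upper bound (Theorem 2) | $\Phi(a^{3/2})$ | $\min\{M/\epsilon^2,\ M^{k/2+m/(m+1)}/\epsilon\}$ |
| Lower bound (Theorem 3) | $\Phi(a^{3/2})$ | $\min\{M/\epsilon^2,\ M^{(k+1)/2}/\epsilon\}$ |
| Lower bound for estimation, small $\epsilon$ (Theorem 4) | — | $M^{k/2+m/(m+2)}/\epsilon$ |

The algorithm of [10] is omitted from the table because it bounds the sum of the squared errors. For that measure and bounded transaction lengths, plain sampling already improves on it. With $n$ sampled rows, the variances of all pair supports sum to at most $a^2/n$. Reading $O(1/\epsilon^2)$ rows by quantum search therefore suffices, at cost $\tilde O(\sqrt{M_1}/\epsilon^2)$ once the frequent items are known.

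*Conclusion.—* Theorems 2 and 3 show that mining frequent items takes $\tilde\Theta(\sqrt{aM}/\epsilon)$ quantum queries and mining frequent pairs takes $\tilde\Theta(\Phi(a^{3/2}))$. Beyond the cost of finding the frequent items, pairs cost $a/\epsilon^2$ for $\epsilon\ge a^{-1/2}$, then $a^{5/4}/\epsilon^{3/2}$ down to $\epsilon=\sqrt a/M$, and $a\sqrt M/\epsilon$ below that.

For $k\ge3$ our bounds match up to logarithms when $a=O(1)$ or $\epsilon\ge a^{-(k-1)/2}$, and otherwise differ by at most a further factor $a^{1/2-1/k}$. For high-precision estimation in unrestricted databases, the exponent of $M$ is $k/2+1-\Theta(1/k)$. We have not determined its exact value; for $k=3$ it lies between $2$ and $13/6$. A gate-efficient implementation of the readout also remains open.
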